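\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.35cm]{geometry}
\usepackage{enumitem,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\B}{\mathcal B}
\newcommand{\Ran}{\mathcal R}
\newcommand{\Ker}{\mathcal N}
\newcommand{\Cp}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\sap}{\sigma_{\mathrm{ap}}}
\newcommand{\ssu}{\sigma_{\mathrm{su}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{Step #1.} }
\title{On the closed range problem for generalized\\ derivations on Hilbert spaces}
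\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine all pairs of Hilbert-space operators $A$, $B$ for which the generalized derivation $X\mapsto AX-XB$ has closed range. The case $A=B$ is Apostol's theorem \cite{Apostol}, and the general problem was studied by Fialkow \cite{F80,F81,F92}. The characterization consists of two conditions. The first compares the ranges of the powers of $A-\lambda$ and $B-\lambda$. The second says that, after algebraic summands are removed, $A$ and $B$ have finite chains of invariant subspaces with interlacing one-sided spectra. It follows that a closed range is always complemented, that closedness is symmetric in $A$ and $B$, and that the answer is the same on every Schatten class. We also show that neither condition implies the other.
\end{abstract}

\section{Introduction and preliminaries}
Throughout, $H$ and $K$ are complex Hilbert spaces of arbitrary dimension, $A\in\B(H)$ and $B\in\B(K)$. The kernel and range of a bounded operator $T$ are written $\Ker(T)$ and $\Ran(T)$, and we put $\Ker^\infty(T)=\bigcup_n\Ker(T^n)$ and $\Ran^\infty(T)=\bigcap_n\Ran(T^n)$. If $N\subseteq M$ are closed $T$-invariant subspaces, $T|_M$ is the restriction and $T_{M/N}$ is the operator induced on $M/N$. Direct sums are topological, not necessarily orthogonal. The approximate point and surjective spectra are $\sap(T)$ and $\ssu(T)$; both are empty on the zero space. The reduced minimum modulus is $\gamma(T)$.

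An operator $T$ is \emph{semi-regular} if $\Ran(T)$ is closed and $\Ker(T)\subseteq\Ran^\infty(T)$. It is \emph{of Kato type} if it is the direct sum of a semi-regular operator and a nilpotent one. The Apostol spectrum $\sigma_\gamma(T)$ is the set of $\lambda$ for which $T-\lambda$ is not semi-regular.

For $1\le p<\infty$, let $\Cp_p(K,H)$ be the Schatten class, and put $\Cp_\infty(K,H)=\B(K,H)$. The generalized derivation of the pair $(A,B)$ is
\[
 \tau=\tau^p_{A,B}:\Cp_p(K,H)\to\Cp_p(K,H),\qquad \tau X=AX-XB .
\]
Its range is the set of $Y$ for which the Sylvester equation $AX-XB=Y$ can be solved.

Davis and Rosenthal \cite{DR} determined when $\tau^\infty_{A,B}$ is surjective or bounded below. Anderson and Foia\c s \cite{AF} studied closedness of the range for normal and scalar operators. Apostol \cite{Apostol} proved that $\tau^\infty_{A,A}$ has closed range if and only if $A$ is algebraic and all powers of all $A-\lambda$ have closed range. Fialkow \cite{F80,F81} took up the problem of describing all pairs for which $\tau^\infty_{A,B}$ has closed range, and settled it for several special classes; see also the survey \cite{F92}. To our knowledge, the general case has remained open. We solve it here.

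Two definitions are needed. For $k\ge1$, we say that $T$ is \emph{flat at order $k$} if
\[
 \Ran(T^k)\text{ is closed}\qquad\text{and}\qquad \Ker(T)\cap\Ran(T^{k-1})\subseteq\Ran(T^k).
\]
For a matrix, this means that there is no nilpotent Jordan block of size $k$. We say that $(A,B)$ is \emph{interlaced} if there are finite chains of closed subspaces, invariant under $A$ and $B$ respectively,
\[
 H=H_0\supseteq H_1\supseteq\dots\supseteq H_n=\{0\},\qquad K=K_0\supseteq K_1\supseteq\dots\supseteq K_n=\{0\},
\]
such that, for $0\le j<n$,
\begin{equation}\label{eq:inter}
 \ssu(A|_{H_j})\cap\sap(B_{K_j/K_{j+1}})=\emptyset,\qquad
 \ssu(B|_{K_{j+1}})\cap\sap(A_{H_j/H_{j+1}})=\emptyset .
\end{equation}
Our main result, Theorem~\ref{th:main}, states that for any $1\le p\le\infty$ the range of $\tau^p_{A,B}$ is closed if and only if the following conditions hold.
\begin{enumerate}[label=(C\arabic*),leftmargin=3em]
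\item For all $\lambda\in\mathbb C$ and $k\ge1$: if one of $A-\lambda$, $B-\lambda$ has a $k$th power with nonclosed range, then the other is flat at order $k$.
\item There are decompositions $A=A_0\oplus A_1$ and $B=B_0\oplus B_1$ such that $A_0$ and $B_0$ are algebraic and $(A_1,B_1)$ is interlaced.
\end{enumerate}

Parts of the proof resemble the work of Aznay and Chabbabi \cite{AC} on pseudo-Fredholm operators. They show that the closedness of a few subspaces, among them the sum of $\Ran(T)$ and the quasinilpotent part, forces a generalized Kato decomposition. To do so they pass to invariant subspaces and quotients on which $T$ is surjective, quasinilpotent or bounded below, and then use one-sided inverses; see also \cite[Lemma~2.1]{ACZ}. They also identify a Sylvester equation as the obstruction to splitting. We take up this link between Kato decompositions and Sylvester equations. The sums $\Ran(T)+\Ker(T^j)$ produce the decompositions in (C2), and \eqref{eq:inter} is a two-operator version of their triangular form. The main additional ingredients are an interchange of limits (Lemma~\ref{lem:limits}) and the construction of the chains (Theorem~\ref{th:chains}).

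We use the following standard facts; see \cite{Muller} for the first two and \cite{Simon} for Schatten classes.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item A Banach-space operator $T$ is semi-regular if and only if its adjoint is. In that case $\Ker^\infty(T)\subseteq\Ran^\infty(T)=T\Ran^\infty(T)$. The set $\sigma_\gamma(T)$ is compact and contains $\partial\sigma(T)$.
\item If the range of a bounded operator has a closed algebraic complement in a Banach space, then it is closed.
\item Let $1/p+1/q=1$, and define $\tau'W=WA-BW$ on $\Cp_q(H,K)$, so that $\tau'=-\tau^q_{B,A}$. Under the pairing $\tr(WX)$, one of $\tau,\tau'$ is the adjoint of the other. Hence $\gamma(\tau)=\gamma(\tau')$, and whenever $\Ran(\tau^n)$ is closed,
\[
 \Ran(\tau^n)=\{X:\tr(WX)=0\text{ for all }W\in\Ker(\tau'^n)\}.
\]
\item If $\ssu(A)\cap\sap(B)=\emptyset$, then $\tau$ has a bounded right inverse. If $\sap(A)\cap\ssu(B)=\emptyset$, then $\tau$ has a bounded left inverse. This follows from Harte's spectral mapping theorem for one-sided spectra \cite{Harte}, applied to the commuting operators $X\mapsto AX$ and $X\mapsto XB$; compare \cite{DR}.
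\end{enumerate}
A \emph{generalized inverse} of $T$ is a bounded operator $R$ with $TRT=T$. It exists exactly when $\Ker(T)$ and $\Ran(T)$ are closed and complemented. We write $u\otimes y$ for the operator $v\mapsto\langle v,y\rangle u$, and we shall often use the identity
\begin{equation}\label{eq:power}
 A^kX-XB^k=\sum_{i=0}^{k-1}A^i(\tau X)B^{k-1-i}\in\Ran(\tau).
\end{equation}

Here is the plan. Section~2 contains a truncated Kato decomposition, and Section~3 proves that (C1) and (C2) are sufficient. Section~4 finds the conditions that a closed range imposes at a single point $\lambda$. Section~5 constructs the chains and completes the characterization. Section~6 shows that the two conditions are independent.

\section{Ranges of powers and a truncated Kato decomposition}
Following Grabiner \cite{Grabiner}, we consider the increasing sequence of subspaces
\[
 G_j(T)=\Ran(T)+\Ker(T^j)=\{x:T^jx\in\Ran(T^{j+1})\},\qquad j\ge0 .
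\]
The inclusion in the definition of flatness at order $k$ is equivalent to $G_{k-1}(T)=G_k(T)$. The next lemma is of a well-known type, and we include its short proof.

\begin{lemma}\label{lem:flat}
Let $T$ be an operator on a Banach space.
\begin{enumerate}[label=(\roman*)]
\item If $\Ran(T^{j+1})$ is closed, then $G_j(T)$ is closed. If $\Ran(T^j)$ and $G_j(T)$ are closed, then $\Ran(T^{j+1})$ is closed.
\item If $T$ is flat at order $k$, then $\Ran(T^{k+1})$ is closed. On a Hilbert space, $\Ran(T^{k-1})$ is closed as well.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion of (i) is clear. For the second, $\Ran(T^{j+1})=T^jG_j(T)$, and an operator with closed range maps closed subspaces containing its kernel onto closed subspaces.

In (ii), $G_k(T)=G_{k-1}(T)$ is closed, so $\Ran(T^{k+1})$ is closed by (i). The subspace $S=\Ker(T)\cap\Ran(T^{k-1})=\Ker(T)\cap\Ran(T^k)$ is closed. On a Hilbert space, $\Ker(T)\ominus S$ is a closed algebraic complement of $\Ran(T^{k-1})$ in the closed subspace $T^{-1}(\Ran(T^k))$. Now use (F2).
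\end{proof}

For $d\ge0$, call $T$ \emph{$d$-regular} if $\Ran(T)$ is closed and $\Ker(T)\subseteq\Ran(T^d)$. By Lemma~\ref{lem:flat}(ii) and induction, such an operator is flat at the orders $1,\dots,d$, and $\Ran(T^{d+1})$ is closed. Flatness and $d$-regularity pass to direct summands.

The following proof adapts the construction of Labrousse \cite{Labrousse} and M\"uller \cite{Muller2001} for quasi-Fredholm operators.

\begin{lemma}\label{lem:split}
Let $T\in\B(H)$ and $d\ge1$. If $\Ran(T^d)$ and $\Ran(T^{d+1})$ are closed, then $T=T'\oplus T''$, where $T'^d=0$ and $T''$ is $d$-regular. In particular, if $T$ is flat at all sufficiently large orders, then $T$ is of Kato type.
\end{lemma}
\begin{proof}
The subspaces $G_d(T)$ and $S=\Ker(T)\cap\Ran(T^d)$ are closed. Let $L=G_d(T)^\perp$, let $P$ be the orthogonal projection onto $S$, and put
\[
 M=L+TL+\dots+T^{d-1}L+\Ran(T^d),\qquad
 N=\{x\in\Ker(T^d):PT^ix=0\text{ for }0\le i<d\}.
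\]
Both subspaces are invariant, and $N$ is closed. Iterating $H=L+TH+\Ker(T^d)$ gives $H=M+\Ker(T^d)$. Hence $\Ran(T^d)=T^dM$.

Let $x=\sum_{i<d}T^il_i+T^dh$ belong to $\Ker(T)$, with $l_i\in L$. If $j$ were the first index with $l_j\ne0$, then $T^{j+1}l_j\in\Ran(T^{j+2})$. This would give $l_j\in G_{j+1}(T)\subseteq L^\perp$, which is impossible. Thus $M\cap\Ker(T)\subseteq S$. Since $N\cap S=\{0\}$, the operator $T$ is both injective and nilpotent on $M\cap N$. So $M\cap N=\{0\}$.

Let $x\in\Ker(T^d)\setminus N$, and let $i<d$ be the largest index with $PT^ix\ne0$. Write $PT^ix=T^dm$ with $m\in M$; then $T^{d+1}m=0$. The vector $x'=x-T^{d-i}m$ lies in $\Ker(T^d)$ and satisfies $PT^jx'=0$ for all $j\ge i$. After at most $d$ such steps we obtain $x\in M+N$.

Therefore $H$ is the algebraic direct sum of $M$ and $N$. As $M$ is the range of a bounded operator, it is closed by (F2). Also $M=L+TM$ and $L\cap TM=\{0\}$, so $TM$ is closed by (F2). Finally, $\Ker(T|_M)\subseteq S\subseteq T^dM$. We take $T'=T|_N$ and $T''=T|_M$.

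If $T$ is flat at all orders greater than $d$, the hypothesis holds by Lemma~\ref{lem:flat}(ii). Then $T''$ is flat at every order, and hence semi-regular.
\end{proof}

\section{A sufficient condition for closedness of the range}
We begin with two kinds of pairs having a nilpotent member.

\begin{lemma}\label{lem:nil}
Let $T$ and $Q$ be Hilbert-space operators with $Q^k=0$, where $k\ge1$. In each of the following cases, both $\tau^p_{T,Q}$ and $\tau^p_{Q,T}$ have generalized inverses:
\begin{enumerate}[label=(\roman*)]
\item $T$ is $(k-1)$-regular;
\item $Q$ is $(k-1)$-regular and $\Ran(T^k)$ is closed.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We truncate the usual series for a generalized resolvent. Let $TRT=T$ and $R(z)=\sum_{j<k}z^jR^{j+1}$. Modulo $z^k$,
\[
 (T-z)-(T-z)R(z)(T-z)\equiv\sum_{j=1}^{k-1}z^j(TR-I)R^{j-1}(I-RT).
\]
The range of $I-RT$ lies in $\Ker(T)\subseteq\Ran(T^{k-1})$. For $1\le i\le k$ we have $RT^ix-T^{i-1}x\in\Ker(T)$, so $R$ maps $\Ran(T^i)$ into $\Ran(T^{i-1})$. Hence, for $1\le j<k$, the range of $R^{j-1}(I-RT)$ lies in $\Ran(T)$, where $TR-I$ vanishes. Thus
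\[
 (T-z)R(z)(T-z)\equiv T-z\pmod{z^k}.
\]
Let the coefficients act on $X$ by multiplication on one side, and replace $z$ by multiplication by $Q$ on the other side. This gives both generalized inverses.

(ii) Put $E=\Ran(Q)^\perp$. The map $(e_i)\mapsto\sum_{i<k}Q^ie_i$ from $E^k$ to the space of $Q$ is onto. It is injective because $G_{k-1}(Q)=\Ran(Q)$. Hence $Q$ is similar to the Jordan block of size $k$ over $E$. In these coordinates, $\tau^p_{T,Q}$ is
\[
 (X_0,\dots,X_{k-1})\longmapsto(TX_0-X_1,\ \dots,\ TX_{k-2}-X_{k-1},\ TX_{k-1}).
\]
Row and column operations reduce it to the direct sum of an identity and $X_0\mapsto T^kX_0$. This operator has a generalized inverse because $T^k$ has one. For $\tau^p_{Q,T}$, apply the same argument to $T^*$ and $Q^*$, and take adjoints of the operators $X$.
\end{proof}

\begin{theorem}\label{th:suff}
If \textup{(C1)} and \textup{(C2)} hold, then $\tau^p_{A,B}$ has a generalized inverse for every $1\le p\le\infty$.
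\end{theorem}
\begin{proof}
Decompositions of $A$ and $B$ into direct sums split $\tau$ into a direct sum, and (C1) passes to the summands. An algebraic operator is a finite direct sum of operators $\lambda+Q$ with $Q$ nilpotent. Moreover, $\tau$ does not change when the same scalar is subtracted from $A$ and $B$. It is therefore enough to treat two cases.

\step1 Suppose that (C1) holds and that $A^n=0$ or $B^n=0$.\par\smallskip
By (C1) with $\lambda=0$ and $k=1$, one of the two operators has closed range, that is, it is $0$-regular. We prove by descending induction on $d=n,\dots,0$ that the conclusion holds whenever one of them is $d$-regular.

Let $d=n$. An $n$-regular operator whose $n$th power is zero acts on the zero space. In the remaining case, Lemma~\ref{lem:nil}(i) applies.

Let $d<n$ and $k=d+1$. Lemma~\ref{lem:nil} is symmetric, so we may assume that $B$ is $d$-regular. Then $\Ran(B^k)$ is closed.

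Suppose first that $\Ran(B^{k+1})$ is closed. By Lemma~\ref{lem:split}, $B=B'\oplus B''$ with $B'^k=0$ and $B''$ $k$-regular. The induction hypothesis applies to $(A,B'')$. The summand $B'$ is $(k-1)$-regular. If it acts on a nonzero space, then $B$ is not flat at order $k$, so $\Ran(A^k)$ is closed by (C1). Thus Lemma~\ref{lem:nil}(ii) applies to $(A,B')$.

Suppose next that $\Ran(B^{k+1})$ is not closed. Then $A$ is flat at order $k+1$, so $\Ran(A^k)$ and $\Ran(A^{k+1})$ are closed. Write $A=A'\oplus A''$ with $A'^k=0$ and $A''$ $k$-regular. Lemma~\ref{lem:nil}(i) applies to $(A',B)$, and the induction hypothesis applies to $(A'',B)$.

\step2 Suppose that $(A,B)$ is interlaced.\par\smallskip
Consider an operator matrix $\left(\begin{smallmatrix}s&c\\0&t\end{smallmatrix}\right)$. If $s$ is right invertible or $t$ is left invertible, one column or row operation reduces it to $s\oplus t$. In that case it has a generalized inverse as soon as the other diagonal entry has one.

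In $\Cp_p(K_j,H_j)$, the operators vanishing on $K_{j+1}$ form a complemented invariant subspace for the derivation. The derivation is right invertible there, by (F4) and the first condition in \eqref{eq:inter}. The quotient is $\Cp_p(K_{j+1},H_j)$.

In this quotient, $\Cp_p(K_{j+1},H_{j+1})$ is a complemented invariant subspace. The operator induced on the new quotient $\Cp_p(K_{j+1},H_j/H_{j+1})$ is left invertible, by (F4) and the second condition in \eqref{eq:inter}.

Hence a generalized inverse on $\Cp_p(K_{j+1},H_{j+1})$ yields one on $\Cp_p(K_j,H_j)$. Since $\Cp_p(K_n,H_n)=\{0\}$, the proof is complete.
\end{proof}

\section{The necessary conditions at a point}
Fix a free ultrafilter $\omega$ on $\mathbb N$. We denote by $H_\omega$ the Hilbert-space ultrapower of $H$, by $[h_n]$ the class of a bounded sequence, and by $A_\omega$ the operator induced by $A$.

The first lemma is a double limit property, in the spirit of those of Grothendieck and of Krivine and Maurey \cite{KM}.

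\begin{lemma}\label{lem:limits}
Assume that $\tau$ has closed range. Let $(u_n)\subset H$ and $(y_m)\subset K$ be bounded sequences, and put $d_{nm}=\dist(u_n\otimes y_m,\Ran(\tau))$. If $\lim_md_{nm}=0$ for every $n$, then
\[
 \lim_{m\to\omega}\lim_{n\to\omega}d_{nm}=0 .
\]
\end{lemma}
\begin{proof}
Let $F=\sum_{i=1}^rh^i\otimes k^i$ be a finite rank operator from $K_\omega$ to $H_\omega$. Choose representatives and put $F_{nm}=\sum_ih^i_n\otimes k^i_m$. The singular values of such a sum depend continuously on the Gram matrices of the two families of vectors. Hence
\begin{equation}\label{eq:gram}
 \|F_{nm}\|_p\longrightarrow\|F\|_p\quad\text{in both orders of iterated limits along }\omega .
\end{equation}
The same holds for every exponent, and for operators from $H_\omega$ to $K_\omega$.

Since $\Ran(\tau)$ is closed, there are a constant $c$ and operators $Z_{nm}$ with
\begin{equation}\label{eq:Znm}
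 \|Z_{nm}\|_p\le c,\qquad \|\tau Z_{nm}-u_n\otimes y_m\|_p\le d_{nm}+1/m .
\end{equation}
Define $Z\in\B(K_\omega,H_\omega)$ by
\[
 \langle Z[k_m],[h_n]\rangle=\lim_{n\to\omega}\lim_{m\to\omega}\langle Z_{nm}k_m,h_n\rangle .
\]
By \eqref{eq:gram}, $|\tr(WZ)|\le c\|W\|_q$ for all finite rank $W$, so $Z\in\Cp_p(K_\omega,H_\omega)$. With $u=[u_n]$ and $y=[y_m]$, the hypothesis gives $A_\omega Z-ZB_\omega=u\otimes y$.

We claim that $u\otimes y$ is a $\|\cdot\|_p$-limit of operators $A_\omega F-FB_\omega$ with $F$ of finite rank. For $p<\infty$, approximate $Z$. For $p=\infty$, a trace class operator $W$ annihilating all these operators satisfies $WA_\omega=B_\omega W$. It therefore annihilates $A_\omega Z-ZB_\omega$. The Hahn--Banach theorem in the space of compact operators proves the claim.

Given $\varepsilon>0$, choose $F$ of finite rank with $\|A_\omega F-FB_\omega-u\otimes y\|_p<\varepsilon$. Applying \eqref{eq:gram} in the other order, we get
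\[
 \lim_{m\to\omega}\lim_{n\to\omega}\|\tau F_{nm}-u_n\otimes y_m\|_p<\varepsilon .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:dich}
Assume that $\tau$ has closed range.
\begin{enumerate}[label=(\roman*)]
\item For every $j\ge0$, at least one of $G_j(A)$ and $G_j(B)$ is closed.
\item At least one of the sequences $(G_j(A))_j$ and $(G_j(B))_j$ is eventually constant.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $J=\{0,\dots,j\}$ in case (i), and $J=\mathbb N_0$ in case (ii). Let $G(T)$ be the closure of $\bigcup_{i\in J}G_i(T)$. It suffices to show that $G(T)=G_i(T)$ for some $i\in J$ and some $T\in\{A,B\}$. Suppose that this fails.

Let $P_i$ and $Q_i$ be the orthogonal projections onto $\Ker(A^i)$ and $\Ker(B^i)$. For each $i\in J$, the map $(a,b)\mapsto Aa+b$ from $H\oplus\Ker(A^i)$ to $G(A)$ is not onto. Its adjoint $u\mapsto(A^*u,P_iu)$ is therefore not bounded below. The same holds for $B$. As the projections increase with $i$, there are unit vectors $u_n\in G(A)$ and $y_m\in G(B)$ such that
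\[
 A^*u_n\to0,\quad B^*y_m\to0,\qquad P_iu_n\to0,\quad Q_iy_m\to0\quad(i\in J).
\]

Let $a\in H$, $i\in J$ and $b\in\Ker(A^i)$. By \eqref{eq:power}, $b\otimes y\in\Ran(\tau)$ for $y\in\Ran(B^{*i})$, and hence for all $y\in\Ker(B^i)^\perp$. Thus, modulo $\Ran(\tau)$,
\[
 (Aa+b)\otimes y_m\equiv a\otimes B^*y_m+b\otimes Q_iy_m\longrightarrow0 .
\]
The vectors $Aa+b$ are dense in $G(A)$. So $\lim_md_{nm}=0$ for every $n$, in the notation of Lemma~\ref{lem:limits}.

Write $\operatorname{Lim}$ for $\lim_{m\to\omega}\lim_{n\to\omega}$, and take $Z_{nm}$ as in \eqref{eq:Znm}. By the lemma, $\operatorname{Lim}\|\tau Z_{nm}-u_n\otimes y_m\|_p=0$. Since $\tau(Z_{nm}B)=(\tau Z_{nm})B$ and $B^*y_m\to0$, we obtain $\operatorname{Lim}\|\tau(Z_{nm}B)\|_p=0$. As $\Ran(\tau)$ is closed, there are uniformly bounded $Y_{nm}\in\Ker(\tau)$ with $\operatorname{Lim}\|Y_{nm}-Z_{nm}B\|_p=0$. Consequently,
\[
 \operatorname{Lim}\langle Y_{nm}y_m,u_n\rangle
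 =\operatorname{Lim}\bigl(\langle Z_{nm}y_m,A^*u_n\rangle-\langle(\tau Z_{nm})y_m,u_n\rangle\bigr)=-1 .
\]

On the other hand, fix $m$, and let $a\in K$, $i\in J$ and $b\in\Ker(B^i)$. Since $Y_{nm}B=AY_{nm}$,
\[
 |\langle Y_{nm}(Ba+b),u_n\rangle|\le\|Y_{nm}\|\bigl(\|a\|\,\|A^*u_n\|+\|b\|\,\|P_iu_n\|\bigr)\longrightarrow0\qquad(n\to\infty).
\]
These vectors $Ba+b$ approximate $y_m$. Hence $\lim_n\langle Y_{nm}y_m,u_n\rangle=0$ for every $m$, a contradiction.
\end{proof}

\begin{theorem}\label{th:local}
Assume that $\tau$ has closed range. Then \textup{(C1)} holds, and for every $\lambda\in\mathbb C$ at least one of $A-\lambda$ and $B-\lambda$ is of Kato type. Moreover, $A=A_0\oplus A_1$ and $B=B_0\oplus B_1$, where $A_0$ and $B_0$ are algebraic and $\sigma_\gamma(A_1)\cap\sigma_\gamma(B_1)=\emptyset$.
\end{theorem}
\begin{proof}
In the first two steps we may take $\lambda=0$. By (F3), we may also interchange $A$ and $B$, replacing $p$ by $q$.

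\step1 We prove (C1) by induction on $k$.\par\smallskip
First, one of $\Ran(A^k)$ and $\Ran(B^k)$ is closed. Indeed, if both $(k-1)$th powers have closed range, this follows from Proposition~\ref{prop:dich}(i) and Lemma~\ref{lem:flat}(i). Otherwise $k\ge2$, and one of the operators is flat at order $k-1$ by induction. Lemma~\ref{lem:flat}(ii) then applies.

Suppose now that $\Ran(A^k)$ is not closed, so that $\Ran(B^k)$ is closed. If $B$ is not flat at order $k$, there are $v\in\Ker(B^k)$ and $y\in\Ker(B^{*k})$ with $\langle B^{k-1}v,y\rangle=1$. Let $x\in\overline{\Ran(A^k)}$. By \eqref{eq:power} and the closedness of $\Ran(\tau)$, we have $x\otimes y=\tau Z$ for some $Z$. Using \eqref{eq:power} again,
\[
 A^kZv=\sum_{i=0}^{k-1}\langle B^{k-1-i}v,y\rangle A^ix=f(A)x ,
\]
where $f$ is a polynomial with $f(0)=1$. Since $f$ is invertible modulo $z^k$, it follows that $x\in\Ran(A^k)$. Thus $\Ran(A^k)$ is closed, a contradiction.

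\step2 We show that $A$ or $B$ is of Kato type.\par\smallskip
By Proposition~\ref{prop:dich}(ii), we may assume that $G_j(A)=G_d(A)$ for all $j\ge d$. If $\Ran(A^k)$ is closed for some $k>d$, then $A$ is flat at order $k$. By Lemma~\ref{lem:flat}(ii), it is then flat at all larger orders. If there is no such $k$, then $B$ is flat at all orders greater than $d$, by (C1). In both cases Lemma~\ref{lem:split} applies.

\step3 We remove the common singular points.\par\smallskip
If $T-\lambda$ is of Kato type, then $T-\mu$ is semi-regular for all $\mu\ne\lambda$ near $\lambda$. Hence the compact set $\Sigma=\sigma_\gamma(A)\cap\sigma_\gamma(B)$ is discrete, and therefore finite.

Take $\lambda\in\Sigma$, and remove the nilpotent summand from one of $A-\lambda$, $B-\lambda$ that is of Kato type. The derivation of the remaining pair is a direct summand of $\tau$, so it has closed range. The intersection of the two Apostol spectra is now contained in $\Sigma\setminus\{\lambda\}$. Finitely many repetitions give the required decompositions.
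\end{proof}

\section{The interlacing chains and the characterization}
It remains to treat pairs with disjoint Apostol spectra. We first show that the derivation is then semi-regular.

\begin{proposition}\label{prop:sr}
If $\tau$ has closed range and $\sigma_\gamma(A)\cap\sigma_\gamma(B)=\emptyset$, then $\tau$ is semi-regular.
\end{proposition}
\begin{proof}
We show by induction that $\tau$ is flat at every order $n$. By Lemma~\ref{lem:flat}(ii), we may assume that $\Ran(\tau^n)$ is closed. By (F3), we must prove that
\[
 \tr(W\,\tau^{n-1}Z)=0\qquad\text{for all }Z\in\Ker(\tau^n),\ W\in\Ker(\tau'^n).
\]
Define
\[
 \widetilde B(k_1,\dots,k_n)=(Bk_1+k_2,\dots,Bk_{n-1}+k_n,Bk_n),
\]
\[
 \widetilde Z(k_1,\dots,k_n)=\sum_{j=1}^n(\tau^{n-j}Z)k_j,\qquad
 \widetilde Wh=\bigl((\tau'^{j-1}W)h\bigr)_{j=1}^n .
\]
Then $A\widetilde Z=\widetilde Z\widetilde B$ and $\widetilde WA=\widetilde B\widetilde W$. The trace class operator $C=\widetilde Z\widetilde W$ commutes with $A$, and $\tr C=n\tr(W\,\tau^{n-1}Z)$.

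Suppose that $\tr C\ne0$. By Lidskii's theorem, $C$ has a nonzero eigenvalue. The corresponding Riesz projection $P$ has finite rank and commutes with $A$, and $C$ is invertible on $PH$. Choose a nonzero $x\in PH$ with $Ax=\lambda x$. Then $Cx$ is a nonzero vector in $PH\cap\Ker(A-\lambda)$. In finite dimensions, the kernel of an operator meets its hyper-range only in $0$. Applying $P$, we conclude that
\begin{equation}\label{eq:Cx}
 Cx\notin\Ran^\infty(A-\lambda).
\end{equation}
Thus $A-\lambda$ is not semi-regular, and so $B-\lambda$ is semi-regular.

Put $M=\Ran^\infty(B-\lambda)$. By (F1), $B-\lambda$ maps $M$ onto $M$ and induces an injective map on $K/M$. Being triangular, $\widetilde B-\lambda$ has the same two properties with respect to the subspace $M^n$ of $K^n$. Hence
\[
 \widetilde Wx\in\Ker(\widetilde B-\lambda)\subseteq M^n\subseteq\Ran^\infty(\widetilde B-\lambda).
\]
Applying $\widetilde Z$ contradicts \eqref{eq:Cx}.
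\end{proof}

Let $S\in\B(E)$, $T\in\B(F)$ and $\rho>0$. We denote by $\D_\rho(S,T)$ the set of all Taylor coefficients at $0$ of analytic functions $f:\{|\zeta|<\rho\}\to\B(E,F)$ satisfying
\[
 f(\zeta)S-Tf(\zeta)=\zeta f(\zeta).
\]
The next lemma is a form of the classical observation that eigenvalues of a bounded derivation add under products.

\begin{lemma}\label{lem:prod}
Let $T_0,\dots,T_s$ be operators of norm at most $c$, and let $V_i\in\D_\rho(T_{i-1},T_i)$ for $1\le i\le s$. If $s\rho>2c$, then $V_s\cdots V_1=0$.
\end{lemma}
\begin{proof}
Let $f_i$ be a function having $V_i$ as a Taylor coefficient. The product $\Phi=f_s(\zeta_s)\cdots f_1(\zeta_1)$ is analytic on a polydisc, and
\[
 \Phi T_0-T_s\Phi=(\zeta_1+\dots+\zeta_s)\Phi .
\]
Hence $\Phi$ vanishes on the nonempty open subset where $|\zeta_1+\dots+\zeta_s|>2c$. So it vanishes identically, and $V_s\cdots V_1$ is one of its Taylor coefficients.
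\end{proof}

\begin{theorem}\label{th:chains}
If $\tau$ is semi-regular, then $(A,B)$ is interlaced.
\end{theorem}
\begin{proof}
Fix $0<\rho<\gamma(\tau)$. By (F1) and (F3), $\tau'$ is semi-regular and $\gamma(\tau')>\rho$. Put
\[
 \W=\Ker^\infty(\tau'),\qquad N=\overline{\operatorname{span}}\,\{Wh:W\in\W,\ h\in H\}.
\]
Since $B\W\subseteq\W$, the subspace $N$ is $B$-invariant. We regard the elements of $\W$ as operators into $N$.

\step1 We show that $\W\subseteq\D_\rho(A,B|_N)$, and that $\tau^q_{B|_N,A}$ is semi-regular with reduced minimum modulus greater than $\rho$.\par\smallskip
We have $\W\subseteq\Ran(\tau')$, and every preimage of an element of $\W$ lies in $\W$. Let $W\in\Ker(\tau'^{m+1})$, and put $W_j=\tau'^{m-j}W$ for $0\le j\le m$. For $j\ge m$, choose $W_{j+1}\in\W$ with
\[
 \tau'W_{j+1}=W_j,\qquad\|W_{j+1}\|_q\le\rho^{-1}\|W_j\|_q .
\]
The function $f(\zeta)=\sum_j\zeta^jW_j$ is analytic for $|\zeta|<\rho$ and satisfies $\tau'f(\zeta)=\zeta f(\zeta)$. Its values are operators into $N$, and $W$ is one of its coefficients.

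The operator $-\tau^q_{B|_N,A}$ is the restriction of $\tau'$ to $\Cp_q(H,N)$, a closed subspace containing $\W$. It has the same kernel as $\tau'$, so its reduced minimum modulus is at least $\gamma(\tau')$. It is semi-regular because $\tau'\W=\W$.

\step2 Let $\mu\in\ssu(A)$. We choose a suitable approximate eigenvector of $(A-\mu)^*$.\par\smallskip
Subtracting $\mu$ from both operators, we may assume in Steps 2 and 3 that $\mu=0$. Let $\mathcal A$ be the set of operators on $H_\omega$ of the form
\[
 V[h_n]=[Z_nWh_n],
\]
where $W\in\W$ and $(Z_n)$ is a bounded sequence in $\B(N,H)$ with $AZ_n=Z_nB|_N$.

By Step 1, each $Z_nW$ belongs to $\D_\rho(A,A)$. By Lemma~\ref{lem:prod}, there is an integer $s$ such that every product of $s$ elements of $\mathcal A$ is zero. Since $A_\omega\mathcal A\subseteq\mathcal A$, the subspace
\[
 E=\bigcap_{V\in\mathcal A}\Ker(V^*)
\]
is invariant under $A_\omega^*$.

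Put $\delta V=VA_\omega-A_\omega V$. For $V$ as above, $\delta^jV$ is induced by the sequence $(Z_n\,\tau'^jW)_n$, so it vanishes for large $j$. The formula
\[
 A_\omega^{*r}V^*=\sum_{j=0}^r\binom rj(\delta^jV)^*A_\omega^{*(r-j)}
\]
then shows that $V^*$ maps $\Ker^\infty(A_\omega^*)$ into itself.

As $A$ is not surjective, $\Ker(A_\omega^*)$ contains a nonzero vector. Apply adjoints of elements of $\mathcal A$ to it successively, as long as a nonzero result is possible. After fewer than $s$ applications we reach a nonzero vector of $E\cap\Ker^\infty(A_\omega^*)$. Applying a suitable power of $A_\omega^*$ and normalizing, we obtain unit vectors $u_n\in H$ such that
\begin{equation}\label{eq:u}
 u=[u_n]\in E,\qquad A_\omega^*u=0 .
\end{equation}

\step3 We prove that $\ssu(A)\cap\sap(B_{K/N})=\emptyset$.\par\smallskip
With the normalization of Step 2, we must show that $B^*$ maps $N^\perp$ onto $N^\perp$. Let $y\in N^\perp$. For every $W\in\Ker(\tau')$,
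\[
 \tr\bigl(W(u_n\otimes y)\bigr)=\langle Wu_n,y\rangle=0 .
\]
By (F3), there is a bounded sequence $(X_n)$ with $AX_n-X_nB=u_n\otimes y$. Taking adjoints and evaluating at $u_n$ gives
\[
 X_n^*A^*u_n-B^*X_n^*u_n=y .
\]
Let $y_1$ be the weak limit of $-X_n^*u_n$ along $\omega$. By \eqref{eq:u}, $B^*y_1=y$.

Since $y\perp N$, the restrictions $Z_n=X_n|_N$ satisfy $AZ_n=Z_nB|_N$. For $W\in\W$, the sequence $(Z_nW)$ therefore defines an element $V$ of $\mathcal A$. For $h\in H$, viewed as a constant sequence, \eqref{eq:u} gives
\[
 \langle Wh,y_1\rangle=-\lim_{n\to\omega}\langle Z_nWh,u_n\rangle=-\langle V[h],u\rangle=0 .
\]
Thus $y_1\in N^\perp$, as required.

\step4 We iterate the construction and show that it stops.\par\smallskip
Put $H_0=H$, $K_0=K$ and $K_1=N$. By Step 1, the construction can be applied to $\tau^q_{B|_{K_1},A}$ with the same $\rho$. It gives an $A$-invariant subspace $H_1$ such that
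\[
 \ssu(B|_{K_1})\cap\sap(A_{H/H_1})=\emptyset .
\]
Moreover, $\tau^p_{A|_{H_1},B|_{K_1}}$ is semi-regular, with reduced minimum modulus greater than $\rho$. Continuing alternately, we obtain decreasing sequences $(H_j)$ and $(K_j)$ satisfying \eqref{eq:inter} for all $j$.

By Step 1, $K_{j+1}$ is the closed span of the ranges of some elements of $\D_\rho(A|_{H_j},B|_{K_{j+1}})$. Likewise, $H_{j+1}$ is the closed span of the ranges of some elements of $\D_\rho(B|_{K_{j+1}},A|_{H_{j+1}})$. Hence $H_n$ is the closed span of the ranges of products of $2n$ such operators.

If $n\rho>\max\{\|A\|,\|B\|\}$, all these products vanish by Lemma~\ref{lem:prod}. Then $H_n=\{0\}$, and so $K_{n+1}=\{0\}$ and $H_{n+1}=\{0\}$.
\end{proof}

We can now state the characterization.

\begin{theorem}\label{th:main}
For $A\in\B(H)$ and $B\in\B(K)$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
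\item $X\mapsto AX-XB$ has closed range on $\B(K,H)$;
\item $\tau^p_{A,B}$ has closed range for some $1\le p\le\infty$;
\item $\tau^p_{A,B}$ has a generalized inverse for every $1\le p\le\infty$;
\item the pair $(A,B)$ satisfies \textup{(C1)} and \textup{(C2)}.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are clear, and (iv)$\Rightarrow$(iii) is Theorem~\ref{th:suff}.

Assume (ii). Theorem~\ref{th:local} gives (C1), and decompositions with $A_0$, $B_0$ algebraic and $\sigma_\gamma(A_1)\cap\sigma_\gamma(B_1)=\emptyset$. The operator $\tau^p_{A_1,B_1}$ is a direct summand of $\tau^p_{A,B}$, so it has closed range. It is semi-regular by Proposition~\ref{prop:sr}, and $(A_1,B_1)$ is interlaced by Theorem~\ref{th:chains}.
\end{proof}

\begin{corollary}
The map $X\mapsto AX-XB$ has closed range on $\B(K,H)$ if and only if $X\mapsto BX-XA$ has closed range on $\B(H,K)$. In that case both maps have complemented kernel and complemented range.
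\end{corollary}
\begin{proof}
By (F3), $\tau^\infty_{A,B}$ has closed range if and only if $\tau^1_{B,A}$ does. Now apply Theorem~\ref{th:main}.
\end{proof}

For spectra without interior points, which include those of all compact and all quasinilpotent operators, the criterion is pointwise.

\begin{corollary}
Suppose that $\sigma(A)$ and $\sigma(B)$ have empty interior. Then $\tau$ has closed range if and only if \textup{(C1)} holds and each point of $\sigma(A)\cap\sigma(B)$ is a pole of the resolvent of $A$ or of the resolvent of $B$.
\end{corollary}
\begin{proof}
By (F1), a semi-regular operator whose spectrum has empty interior is invertible. Necessity therefore follows from Theorem~\ref{th:local}.

Conversely, the condition on the poles makes $\sigma(A)\cap\sigma(B)$ finite. Removing the corresponding Riesz summands leaves two operators with disjoint spectra. Such a pair is interlaced with $n=1$, so (C2) holds.
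\end{proof}

\begin{remark}
\begin{enumerate}
\item The chains of Theorem~\ref{th:chains} can be described without reference to $\tau$. Let $N'$ be a closed $B$-invariant subspace with $\ssu(A)\cap\sap(B_{K/N'})=\emptyset$. By (F4), the map $W\mapsto WA-B_{K/N'}W$ is injective. Hence every element of $\W$ has its range in $N'$, and $N\subseteq N'$. Thus, at each stage, $K_{j+1}$ and $H_{j+1}$ are the smallest closed invariant subspaces of $K_j$ and $H_j$ satisfying the respective conditions in \eqref{eq:inter}.
\item Let $A=B$. Then (C1) says that all powers of all $A-\lambda$ have closed range. If $\tau$ has closed range, Theorem~\ref{th:local} shows that every $A-\lambda$ is of Kato type. So $\sigma_\gamma(A)$ is finite, and by (F1) so is $\sigma(A)$. Each point of $\sigma(A)$ is then a pole, and $A$ is algebraic. We thus recover Apostol's theorem \cite{Apostol}.
\end{enumerate}
\end{remark}

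\section{Independence of the two conditions}
We first consider nilpotent operators, for which (C2) always holds. The example also shows that, in contrast with the case $A=B$, both operators may have a power with nonclosed range while $\Ran(\tau)$ is closed.

\begin{example}\label{ex:nil}\upshape
Let $A=\bigoplus_{n\ge1}\frac1nJ_2$, where $J_2$ is the nilpotent Jordan block of size $2$. Then $A^2=0$ and $\Ran(A)$ is not closed. The zero operator on $\mathbb C$ is not flat at order $1$, so the pair $(A,0)$ satisfies (C2) but not (C1).

Now define $B_t$ on $\mathbb C^6$, with orthonormal basis $e_1,e_2,e_3,f_1,f_2,f_3$, by
\[
 e_1\mapsto e_2\mapsto e_3\mapsto tf_3,\qquad f_1\mapsto f_2\mapsto f_3\mapsto0,
\]
and put $B=\bigoplus_{n\ge1}B_{1/n}$. The operator $B_t$ maps the span of $e_1,e_2,f_1,f_2$ isometrically onto $\Ran(B_t)$. Its kernel is spanned by $f_3$ and $e_3-tf_2$, so it lies in $\Ran(B_t)$. Thus $B$ is $1$-regular, and $\tau^p_{A,B}$ has closed range by Lemma~\ref{lem:nil}(i). However, $B_t^3=t\,f_3\otimes e_1$, so $\Ran(B^3)$ is not closed.
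\end{example}

The second example shows that even disjoint Apostol spectra do not give a closed range.

\begin{example}\label{ex:shift}\upshape
Let $U$ be the unilateral shift on $\ell^2(\mathbb N_0)$, and define $S$ on $\ell^2(\mathbb Z)$ by
\[
 Se_j=2e_{j+1}\quad(j\ge0),\qquad Se_j=\tfrac12e_{j+1}\quad(j<0).
\]
For each $x\ne0$ there is $c>0$ such that $\|S^nx\|\ge c\,2^n$ for all $n$. In particular, $S$ has no eigenvalue of modulus $1$. Since $S$ is a rank one perturbation of an operator unitarily equivalent to $2U\oplus\frac12U^*$, the operator $S-\lambda$ is Fredholm for $|\lambda|=1$. It is therefore bounded below for these $\lambda$. For $|\lambda|\ne1$, the operator $U-\lambda$ is bounded below. Hence $(U,S)$ satisfies (C1), and $\sigma_\gamma(U)\cap\sigma_\gamma(S)=\emptyset$.

If $WU=SW$, then $\|S^nWx\|\le\|W\|\,\|x\|$ for all $n$ and $x$, so $W=0$. By (F3), if $\tau=\tau^p_{U,S}$ had closed range, it would be surjective. Choose a unit vector $u$ with $U^*u=\frac12u$, and put $y_n=n^{-1/2}\sum_{j=1}^ne_{-j}$. Then $(S-\frac12)y_n\to0$. Surjectivity would give a bounded sequence $(X_n)$ with $\tau X_n=u\otimes y_n$, and hence
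\[
 1=\langle(\tau X_n)y_n,u\rangle=-\langle X_n(S-\tfrac12)y_n,u\rangle\longrightarrow0 .
\]
So $\Ran(\tau)$ is not closed, and (C2) fails by Theorem~\ref{th:main}.
\end{example}

\begin{center}
\begin{tabular}{lccc}
\toprule
Pair & (C1) & (C2) & $\Ran(\tau)$ closed\\
\midrule
$(A,0)$ of Example~\ref{ex:nil} & No & Yes & No\\
$(U,S)$ of Example~\ref{ex:shift} & Yes & No & No\\
$(A,B)$ of Example~\ref{ex:nil} & Yes & Yes & Yes\\
\bottomrule
\end{tabular}
\end{center}

\begin{corollary}
Neither \textup{(C1)} nor \textup{(C2)} can be dropped from Theorem~\ref{th:main}, even on separable Hilbert spaces.
\end{corollary}

\end{document}
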